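\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}
\def\bE{\mathbf E}
\def\bV{\mathbf V}
\def\tE{\widetilde{\mathbf E}}
\def\tV{\widetilde{\mathbf V}}
\def\ls{\underline{\sigma}}
\def\us{\overline{\sigma}}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Chung's law of the iterated logarithm in general norms under the
sub-linear expectation, with a Gaussian comparison principle for small deviations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
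\end{center}

\begin{abstract}
We prove Chung's law of the iterated logarithm, with the exact norming, for every
continuous seminorm on the path space whose Brownian small ball function grows
polynomially in the sense of a reverse doubling condition. The summands are
independent and identically distributed random vectors under a non-degenerate
sub-linear expectation, and the capacity need not be continuous. For a linear
expectation the only moment assumption is a finite variance. We also show that the
upper and lower $G$-capacities of any closed convex set of paths lie between two
powers of Gaussian measures of that set, with optimal dimension-free exponents, and
we establish an invariance principle for small deviations in general norms.

{\bf Keywords:} sub-linear expectation; $G$-Brownian motion; small deviation;
Chung's law of the iterated logarithm; invariance principle; Pr\'ekopa--Leindler inequality

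{\bf AMS 2020 subject classifications:} 60F15; 60F17; 60G65; 60E15
\end{abstract}

\section{Introduction}

Consider independent copies $X_1,X_2,\ldots$ of a real random variable with mean zero
and variance one. Write $S_n=X_1+\cdots+X_n$, and let $W_n$ be the polygonal path on
$[0,1]$ through the points $(k/n,S_k/\sqrt n)$. With $\|\cdot\|$ denoting the uniform
norm, Chung's law of the iterated logarithm reads
\begin{equation}\label{chung}
\liminf_{n\to\infty}\sqrt{\log\log n}\,\|W_n\|=\frac{\pi}{\sqrt8}\quad\text{a.s.}
\end{equation}
Chung (1948) assumed a third moment, and Jain and Pruitt (1975) removed that
assumption. A finite variance is necessary (Cs\'aki (1978)). The norming comes from
the small ball probability of a Brownian motion $B$. Indeed, if $N$ is a seminorm and
$\phi(\e)=-\log P(N(B)\le\e)$, then (\ref{chung}) is the case $N=\|\cdot\|$ of
\begin{equation}\label{general}
\liminf_{n\to\infty}\frac{N(W_n)}{\phi^{-1}(\log\log n)}=1\quad\text{a.s.}
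\end{equation}

For upper limits, the theorem of Strassen (1964) treats all continuous seminorms at
once under a finite variance. We know of no comparable result for lower limits,
although $\phi$ has been estimated for a great many norms (Kuelbs and Li (1993), Li and
Shao (2001)). The finite variance theorems of Mogul'ski\u{\i} (1974), Jain (1982) and de
Acosta (1983) concern tubes and occupation measures, for which the event can be
examined one time block after another. Strong approximation is not a substitute. An
almost sure error $o(\sqrt n\,\phi^{-1}(\log\log n))$ forces the same bound on $X_n$,
and this requires more than two moments.

Under the sub-linear expectation of Peng (2008, 2019), the conditional law of each
summand may be any member of a given family and may depend on the past. Zhang (2015)
proved Donsker's invariance principle in this framework, and deduced the small
deviations and Chung's law for real summands and the uniform norm. When the variance
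ranges over $[\ls^2,\us^2]$, the constant in (\ref{chung}) is multiplied by a number
in $[\ls,\us]$. His law assumes a continuous capacity, a hypothesis that Zhang (2021)
later showed to be very restrictive. The small ball probability of the limiting
$G$-Brownian motion is obtained in Zhang (2015) by a random time change. That argument
depends on both the dimension and the norm, because a vector martingale is not in
general a time-changed Brownian motion, and other norms change when a path is
reparametrized.

In this paper we prove (\ref{general}) under the sub-linear expectation, in every
dimension and for general seminorms (Theorem \ref{thChung}). As far as we know, the
result is new for a classical random walk as well. It rests on three facts.

First, small deviations of $G$-Brownian motion have Gaussian order in every norm. With
$\kappa=\us^2/\ls^2$, its lower and upper capacities satisfy
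$$
P(\us B\in K)^{\kappa}\le\widetilde{\cCapc}(W\in K)\le
\widetilde{\Capc}(W\in K)\le P(\ls B\in K)^{1/\kappa}
$$
for every closed convex set $K$ of paths. The exponents reflect a real effect of the
uncertainty. In high dimension, the factor $\ls$ in Zhang's law can drop to about
$\ls^2/\us$ (Remark \ref{remSharp}).

Secondly, small ball functions are stable under a perturbation of $G$, uniformly in the
radius. This is needed because truncation changes the covariances by an amount that
may tend to zero arbitrarily slowly. For Gaussian measures one would use Anderson's
inequality. We prove instead an inequality of Pr\'ekopa--Leindler type that involves two
different $G$-expectations.

Thirdly, large summands cannot make a small value of $N(W_n)$ likely, even when their
laws are chosen in response to the past. We prove this by conditioning on the small
deviation and using the entropy of the conditioned law.

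Section 2 fixes the notation. Section 3 states the results and derives Chung's law from
the estimates proved in the remaining sections. These are the comparison inequalities
(Section 4), the small deviations of the sums (Section 5) and the bound for large
summands (Section 6).

\section{Basic Settings}

Throughout, $0<\ls\le\us<\infty$ and $\kappa=\us^2/\ls^2$. In iterated logarithms and in
weights such as $(\log k)^{-q}$, $\log x$ means $\ln(x\vee e)$. The letters $c,C$ denote
positive constants that may change from line to line. Let $\mathcal C$ be the space of
continuous paths $w:[0,1]\to\R^d$ with $w(0)=0$, and put $\|w\|=\sup_t|w(t)|$ and
$\omega_h(w)=\sup_{|t-s|\le h}|w(t)-w(s)|$. We write $B$ for a standard Brownian motion
in $\R^d$.

\subsection{Sub-linear expectation, capacity and independence}

Let $\Theta$ be a non-empty, convex, weakly compact set of laws on $\R^d$ such that
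\begin{equation}\label{basic}
\int z\,d\mu=0,\quad \ls^2I\le\int zz^{T}d\mu\le\us^2I\quad(\mu\in\Theta),\qquad
\lim_{R\to\infty}\sup_{\mu\in\Theta}\int_{|z|>R}|z|^2d\mu=0 .
\end{equation}
Let $X_1,X_2,\ldots$ be the coordinates of $\Omega=(\R^d)^{\mathbb N}$, with natural
filtration $(\mathcal F_n)$. Let $\mathscr P$ consist of all probability measures under
which the conditional law of $X_n$ given $\mathcal F_{n-1}$ belongs to $\Theta$ for
every $n$. Set
$$
\Sbep=\sup_{P\in\mathscr P}E_P,\qquad \cSbep=\inf_{P\in\mathscr P}E_P,\qquad
\Capc(A)=\sup_{P\in\mathscr P}P(A),\qquad \cCapc(A)=\inf_{P\in\mathscr P}P(A).
$$
Under $\Sbep$ the $X_n$ are independent and identically distributed in Peng's sense.
This is the canonical model. Every such sequence with zero upper and lower means,
positive lower variance in each direction and $\Sbep[(|X_1|^2-R)^+]\to0$ has the
finite-dimensional distributions of a model of this form (cf.\ Peng (2019)). The
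classical case is $\Theta=\{\mu\}$. The capacity $\Capc$ is countably sub-additive, and
$\mathscr P$ is stable under conditioning and concatenation.

Let $S(\cdot)$ be the linear interpolation of the partial sums, and put
$W_n(t)=S(nt)/\sqrt n$. We shall use the truncated Lyapunov ratio
$$
\beta(r)=\Sbep\big[(|X_1|^3/r)\wedge(r|X_1|)\big],\qquad r\ge1 .
$$
By (\ref{basic}), $\beta(r)\to0$ as $r\to\infty$. The definition gives, for $r,r',L\ge1$,
\begin{equation}\label{beta}
\beta(r)\ge\frac cr,\qquad
\beta(r')\le\Big(\frac r{r'}\vee\frac{r'}r\Big)\beta(r),\qquad
\Capc(|X_1|>Lr)\le\frac{\beta(r)}{Lr^2}.
\end{equation}

\subsection{$G$-Brownian motion}

Call a set $\Gamma$ of symmetric matrices {\em admissible} if it is non-empty, compact and
convex, and $\ls^2I\le a\le\us^2I$ for all $a\in\Gamma$. Let
$\Gamma^{1/2}=\{a^{1/2}:a\in\Gamma\}$. We denote by $\dist(\Gamma,\Gamma')$ the Hausdorff
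distance between $\Gamma^{1/2}$ and $\Gamma'^{1/2}$ in the operator norm.

Let $\mathscr Q_\Gamma$ be the set of laws of continuous martingales $W$ with $W(0)=0$
and $\langle W\rangle_t=\int_0^ta_sds$, $a_s\in\Gamma$. Suprema and infima over
$\mathscr Q_\Gamma$ define $(\widetilde{\mathbb E}_\Gamma,\widetilde\Capc_\Gamma)$ and
$(\widetilde{\mathcal E}_\Gamma,\widetilde\cCapc_\Gamma)$. Then $W$ is the $G$-Brownian
motion with $G(A)=\frac12\max_{a\in\Gamma}\tr(aA)$. We omit the subscript when $\Gamma$
is the set of covariances of the laws in $\Theta$.

Most statements have an upper and a lower version. We let $(\bE,\bV)$ stand for either
$(\Sbep,\Capc)$ or $(\cSbep,\cCapc)$, and $(\tE,\tV)$ for the pair {\em of the same kind}
for $W$. Accordingly, $\mathbf G(A)$ is $G(A)$ or $-G(-A)$. In both cases
$\bV(A\cup A')\le\bV(A)+\Capc(A')$, and similarly for $\tV$.

We use the following standard facts.
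\begin{description}
\item[\rm(a)] For a bounded Lipschitz function of successive increments of $W$, the
expectation $\tE_\Gamma$ is computed by integrating out one increment at a time, starting
with the last. For bounded Lipschitz $f$, the function $u(t,z)=\tE_\Gamma[f(z+W(t))]$ is
the viscosity solution of $\partial_tu=\mathbf G(\nabla^2u)$, $u(0,\cdot)=f$. See Denis,
Hu and Peng (2011), Dolinsky, Nutz and Soner (2012) and Peng (2019).
\item[\rm(b)] (Evans--Krylov estimate.) There are $\alpha\in(0,1)$ and $C$, depending only
on $d,\ls,\us$, with the following property. The $C^{1+\alpha/2,\,2+\alpha}$ norm of a
solution on $[-\frac14,0]\times\{|z|\le\frac12\}$ is at most $C$ times its supremum norm
on $[-1,0]\times\{|z|\le1\}$. See Krylov (1987) and Wang (1992).
\item[\rm(c)] $\widetilde\Capc_\Gamma(\omega_h(W)>y)\le Ch^{-1}e^{-cy^2/h}$ for
$0<h\le1$, by the exponential martingale inequality.
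\end{description}

\subsection{Small ball functions}

For a seminorm $N$ on $\mathcal C$ define
$$
\phi(\e)=-\log P(N(B)\le\e),\qquad \Phi_\Gamma(\e)=-\log\tV_\Gamma(N(W)\le\e).
$$
When the two versions of $\Phi$ have to be distinguished, we write $\underline\Phi$ for
the one given by $\widetilde\Capc$ and $\overline\Phi$ for the one given by
$\widetilde\cCapc$. Thus $\underline\Phi\le\overline\Phi$.

We call $N$ {\em regular} if it is continuous, not identically zero, and for some $L>1$
\begin{equation}\label{regular}
\phi(\e/L)\ge2\phi(\e)\quad\text{for all small }\e .
\end{equation}
This holds whenever $\phi$ is comparable to a regularly varying function of negative
index. Examples are the $L^p$ norms, $1\le p\le\infty$, of the path and of its iterated
or fractional integrals. In the proofs we multiply $N$ by a constant so that
$N\le\|\cdot\|$. Then, for some $\alpha_0>0$ and all small $\e$,
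\begin{equation}\label{poly}
\e^{-\alpha_0}\le\phi(\e)\le C\e^{-2}.
\end{equation}

\section{Main results}

We begin with the Gaussian comparison principle.

\begin{theorem}\label{thComp}
For every admissible $\Gamma$ and every closed convex set $K\subset\mathcal C$,
$$
P(\us B\in K)^{\kappa}\le\widetilde\cCapc_\Gamma(W\in K)\le
\widetilde\Capc_\Gamma(W\in K)\le P(\ls B\in K)^{1/\kappa}.
$$
In particular, for every lower semi-continuous seminorm $N:\mathcal C\to[0,\infty]$ and
every $\e>0$,
\begin{equation}\label{sandwich}
\kappa^{-1}\phi(\e/\ls)\le\underline\Phi_\Gamma(\e)\le\overline\Phi_\Gamma(\e)
\le\kappa\,\phi(\e/\us).
\end{equation}
\end{theorem}

Hence every Gaussian rate $\phi(\e)\asymp\e^{-a}|\log\e|^{a'}$ holds for $G$-Brownian
motion under both capacities. This covers the known rates in H\"older and Sobolev norms,
and those obtained from metric entropy by Kuelbs and Li (1993) and Li and Linde (1999).

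The next theorem is an invariance principle for small deviations.

\begin{theorem}\label{thDev}
There is $b=b(d,\ls,\us)\ge8$ with the following property. For every regular $N$ and
every $\delta\in(0,1)$ there is $\e_0>0$ such that
$$
\tV\big(N(W)\le(1-\delta)\e\big)\le
\bV\Big(N(W_n)\le\e,\ \max_{i\le n}|X_i|\le r\Big)\le
\tV\big(N(W)\le(1+\delta)\e\big)
$$
whenever $\e\le\e_0$, $r:=\e^4\sqrt n\ge1$ and $\beta(r)\le\e^b$.
\end{theorem}

For bounded summands this applies to all $\e\in[n^{-1/(2b+10)},\e_0]$, and the
restriction on $\max|X_i|$ is then void. The range is narrower than that of Zhang (2015)
for the uniform norm on the line, but it is the same for all regular norms.

For our main theorem, define the norming sequences
$$
\underline a_n=\inf\{\e:\underline\Phi(\e)\le\log\log n\},\qquad
\overline a_n=\inf\{\e:\overline\Phi(\e)\le\log\log n\}.
$$
By (\ref{sandwich}) and (\ref{regular}), both are of the order $\phi^{-1}(\log\log n)$
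when $N$ is regular.

\begin{theorem}\label{thChung}
Assume (\ref{basic}) and, for some $q_0\ge1$,
\begin{equation}\label{moment}
\int_1^\infty\frac{\Capc(|X_1|^2>t)}{(\log\log t)^{q_0}}\,dt<\infty .
\end{equation}
Then for every regular seminorm $N$,
\begin{equation}\label{lil1}
\cCapc\Big(\liminf_{n\to\infty}\frac{N(W_n)}{\underline a_n}\ge1\ \text{ and }\
\liminf_{n\to\infty}\frac{N(W_n)}{\overline a_n}\le1\Big)=1
\end{equation}
and
\begin{equation}\label{lil2}
\Capc\Big(\liminf_{n\to\infty}\frac{N(W_n)}{\underline a_n}=1\Big)=1 .
\end{equation}
In particular, there are constants $0<c\le C<\infty$ such that
$c\le\liminf_nN(W_n)/\phi^{-1}(\log\log n)\le C$ almost surely under every
$P\in\mathscr P$.
\end{theorem}

\begin{remark}\rm
For a linear expectation, (\ref{moment}) follows from $E|X_1|^2<\infty$. In general it is
an additional assumption, which Zhang (2015) does not need for the uniform norm. With
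$q_0=1$ it is the condition that is necessary for the Hartman--Wintner law under the
sub-linear expectation (Zhang (2021)). We do not claim that the second bound in
(\ref{lil1}) is attained.
\end{remark}

\begin{corollary}\label{corClassical}
Let $X_1,X_2,\ldots$ be classical independent and identically distributed random vectors
with mean zero and covariance $I$. Then (\ref{general}) holds for every regular seminorm.
\end{corollary}

This is the case $\Theta=\{\mu\}$. For example, let $d=1$ and $N(w)=\sup_t|\int_0^tw|$.
Khoshnevisan and Shi (1998) showed that $\phi(\e)\sim k_0\e^{-2/3}$ for a constant $k_0$,
and proved Chung's law for integrated Brownian motion. Under a finite variance alone we
obtain
$$
\liminf_{n\to\infty}\Big(\frac{\log\log n}n\Big)^{3/2}
\max_{k\le n}|S_1+\cdots+S_k|=k_0^{3/2}\quad\text{a.s.}
$$

For the uniform norm the constants are eigenvalues. For each version of $\mathbf G$, there
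are $\lambda>0$ and a continuous function $u$ on the closed unit ball, positive inside and
zero on the boundary, with $\mathbf G(\nabla^2u)+\lambda u=0$ (Quaas and Sirakov (2008)).
The function $u$ is $C^2$ in the interior. Denote the eigenvalue of $G$ by
$\underline\lambda$ and that of $-G(-\,\cdot)$ by $\overline\lambda$.

\begin{corollary}\label{corSup}
Assume (\ref{basic}) and (\ref{moment}), and let
$\Lambda=\liminf_n\sqrt{n^{-1}\log\log n}\,\max_{k\le n}|S_k|$. Then
$$
\cCapc\big(\underline\lambda\le\Lambda^2\le\overline\lambda\big)=1
\qquad\text{and}\qquad\Capc\big(\Lambda^2=\underline\lambda\big)=1 .
$$
\end{corollary}

\begin{remark}\label{remSharp}\rm
Let $\Gamma=\{a:\ls^2I\le a\le\us^2I\}$. Consider a martingale whose volatility is $\us$ in
the radial direction and $\ls$ in the orthogonal directions. Then $|W|/\us$ is a Bessel
process of dimension $D=1+(d-1)/\kappa$, so $\{|W(1)|\le\e\}$ has probability of order
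$\e^{D}$. The Gaussian order is $\e^d$, and $D/d\to1/\kappa$ as $d\to\infty$. Interchanging
$\ls$ and $\us$ gives $D=1+(d-1)\kappa$. Therefore neither exponent in Theorem \ref{thComp}
can be improved independently of $d$. Anomalous exponents for such terminal events were
studied by Armstrong and Trokhimtchouk (2010).

The small ball constant of the supremum of a Bessel process of dimension $D$ is
$c_D^2=j_{D/2-1}^2/2$, where $j_\nu\sim\nu$ is the first positive zero of $J_\nu$. Together
with (\ref{sandwich}), the first example gives
$\ls^2c_d^2/\kappa\le\underline\lambda\le\us^2c_D^2$, and the second gives similar bounds for
$\overline\lambda$. Consequently
$$
\underline\lambda^{1/2}\sim(\ls^2/\us)\,c_d,\qquad
\overline\lambda^{1/2}\sim(\us^2/\ls)\,c_d\qquad(d\to\infty).
$$
Every constant covariance in $\Gamma$ gives a value of $\Lambda$ in $[\ls c_d,\us c_d]$. So,
if $\ls<\us$ and $d$ is large, $\Lambda$ can be strictly smaller than all the classical values.
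\end{remark}

We now prove Theorem \ref{thChung} and Corollary \ref{corSup}, taking the results of
Sections 4--6 for granted.

\medskip
{\bf Proof of Theorem \ref{thChung}.} Let $a_n$ be the sequence associated with $\Phi$. It is
non-increasing, and (\ref{poly}) and (\ref{sandwich}) give
\begin{equation}\label{an}
c(\log\log n)^{-1/\alpha_0}\le a_n\le C(\log\log n)^{-1/2}.
\end{equation}
Apply Lemma \ref{lemStab} with $\Gamma'=\Gamma$ and with $\delta/3$ in place of $\delta$. It
shows that for each $\delta\in(0,1)$ there is $\delta'\in(0,1)$ such that, for large $n$,
\begin{equation}\label{gap}
\Phi((1-\delta)a_n)\ge(1+\delta')\log\log n,\qquad
\Phi((1+\delta)a_n)\le(1-\delta')\log\log n .
\end{equation}
Put $\beta_k=\beta(2^k)$ and $p_j=4^j\Capc(|X_1|>2^j)$. A dyadic decomposition gives
$\beta_k\le2^{-k}+8\sum_{j\ge0}2^{-|j-k|}p_j$, while (\ref{moment}) gives
$\sum_jp_j(\log j)^{-q_0}<\infty$. Hence
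\begin{equation}\label{summable}
\sum_k\beta_k(\log k)^{-q_0}<\infty .
\end{equation}

{\em The lower bound.} Let $T_k=\{\max_{i\le4^{k+2}}|X_i|\le2^k(\log k)^{q_0}\}$. By
(\ref{beta}) and (\ref{summable}), $\sum_k\Capc(T_k^c)<\infty$.

Fix $\delta\in(0,1)$. For large $k$ put $\e=(1-\delta)^2\underline a_{4^k}$, and cover
$[4^k,4^{k+1}]$ by at most $C\e^{-8}$ subintervals $[n,n']$ with integer endpoints and
$n'\le(1+\e^8)n$. For one of them let $r=\e^4\sqrt{n'}$ and
$$
A=T_k\cap\{N(W_l)\le(1-\delta)\e\text{ for some }l\in[n,n']\},\qquad
D=\{\max_{i\le n'}|X_i|\le r\}.
$$
Take $q=b+12+3q_0$. By (\ref{an}), $(\log k)^{q_0}\le\e^{-3q_0}$, so $A$ is contained in the
event $E$ of Theorem \ref{thJump}. If $\beta(r)>\e^b$, that theorem gives
$$
\Capc(A)\le\e^q\le\beta(r)\e^{q-b}.
$$
Suppose that $\beta(r)\le\e^b$. Theorem \ref{thJump} and (\ref{beta}) give
$\Capc(A\cap D^c)\le2\beta(r)\e^{q-8}$. For $l\in[n,n']$ we have
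$W_{n'}(tl/n')=\sqrt{l/n'}\,W_l(t)$, and hence
$N(W_{n'})\le N(W_l)+\omega_{\e^8}(W_{n'})$. By Theorem \ref{thDev}, Lemma \ref{lemMod},
(\ref{an}) and (\ref{gap}),
\begin{align*}
\Capc(A\cap D)&\le\Capc\big(D,\ N(W_{n'})\le\e\big)
+\Capc\big(D,\ \omega_{\e^8}(W_{n'})>\e^{3/2}\big)\\
&\le e^{-\underline\Phi((1+\delta)\e)}+e^{-c\e^{-5/2}}\le2k^{-1-\delta'}.
\end{align*}
In both cases $\Capc(A)\le2\beta(r)\e^{q-b}+2k^{-1-\delta'}$. Since
$\beta(r)\le C\e^{-4}\beta_k$, the sum over the subintervals is at most
$$
C\beta_k(\log k)^{-q_0}+C(\log k)^{8/\alpha_0}k^{-1-\delta'},
$$
which is summable in $k$. By the Borel--Cantelli lemma, under every $P\in\mathscr P$ we
have $N(W_l)>(1-\delta)^3\underline a_l$ for all large $l$, almost surely. Letting
$\delta\to0$ proves the first inequality in (\ref{lil1}).

{\em The upper bound.} Let $a_n$ be either norming sequence. Put $b_1=(b+5)/\alpha_0$, and
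call $k$ {\em good} if $\beta_k\le(\log k)^{-b_1}$. By (\ref{beta}) and (\ref{an}), for large
good $k$ Theorem \ref{thDev} applies with $n=4^k$ and any $\e\in[a_n,3a_n]$. By
(\ref{summable}), at most $C(\log K)^{b_1+q_0}$ integers $k\le K$ are not good. We can
therefore choose good integers $k_j$ with
$$
(\log k_j)^2\le k_{j+1}-k_j\le(\log k_j)^{b_1+q_0+3}.
$$
In particular, $\sum_jk_j^{-s}=\infty$ for every $s<1$. Let $n_j=4^{k_j}$ and
$m_j=n_1+\cdots+n_{j-1}$. Then $m_j/n_j\le k_j^{-2}$ for large $j$.

Let $W^{(j)}$ be the normalized polygonal path of $X_{m_j+1},\ldots,X_{m_j+n_j}$. These paths
use disjoint consecutive blocks. For $0<\delta\le1/2$ put
$\e_j=\frac{1+\delta}{1-\delta}a_{n_j}$ and
$$
A_j(\delta)=\big\{N(W^{(j)})\le\e_j,\ \omega_{\e_j^8}(W^{(j)})\le\e_j^{3/2}\big\}.
$$
Theorem \ref{thDev}, Lemma \ref{lemMod} and (\ref{gap}) give
$\bV(A_j(\delta))\ge ck_j^{-(1-\delta')}$ for large $j$. Thus
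\begin{equation}\label{diverge}
\sum_j\bV(A_j(\delta))=\infty\quad\text{for each }\delta .
\end{equation}
Now $W_{n_j}(t)=S((n_jt)\wedge m_j)/\sqrt{n_j}+W^{(j)}((t-m_j/n_j)^+)$. So on $A_j(\delta)$,
for large $j$ and uniformly in $\delta$,
\begin{equation}\label{fresh}
N(W_{n_j})\le\e_j+\e_j^{3/2}+\max_{i\le m_j}|S_i|/\sqrt{n_j}.
\end{equation}
By Doob's inequality, the last term exceeds $a_{n_j}^{3/2}$ with upper capacity at most
$Ck_j^{-2}a_{n_j}^{-3}$, which is summable. That term is therefore $o(a_{n_j})$ almost
surely under every $P\in\mathscr P$.

Take first $\bV=\cCapc$. For every $P\in\mathscr P$ we have
$P(A_j(\delta)\mid\mathcal F_{m_j})\ge\cCapc(A_j(\delta))$. By (\ref{diverge}) and L\'evy's
conditional Borel--Cantelli lemma, $A_j(\delta)$ occurs infinitely often $P$-a.s. Using
(\ref{fresh}) and letting $\delta\to0$, we obtain the second inequality in (\ref{lil1}).

Take next $\bV=\Capc$. By (\ref{diverge}) there are $\delta_j\to0$ with
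$\sum_j\Capc(A_j(\delta_j))=\infty$. On the $j$-th block choose a law with conditional
distributions in $\Theta$ that gives $A_j(\delta_j)$ at least half of its upper capacity. The
product $P$ of these laws belongs to $\mathscr P$. Under $P$ the events $A_j(\delta_j)$ are
independent, so infinitely many of them occur. Hence $\liminf_nN(W_n)/\underline a_n\le1$
$P$-a.s. With the lower bound, this proves (\ref{lil2}). $\Box$

\medskip
{\bf Proof of Corollary \ref{corSup}.} It is enough to show that $\e^2\Phi(\e)\to\lambda$ for
$N=\|\cdot\|$. Stop the process $e^{\lambda t}u(W(t))$ when $W$ reaches the unit sphere. By
It\^o's formula, under every law in $\mathscr Q_\Gamma$ it is a supermartingale in the upper
case and a submartingale in the lower case. It is a martingale under a weak solution of
$dW=\sigma(W)dB$, where $\sigma$ is Borel and $\sigma(z)^2\in\Gamma$ attains the extremum in
$\mathbf G(\nabla^2u(z))$. Such a solution exists by Krylov (1980, Section 2.6). Since $u$ is
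bounded, and bounded away from zero on $\{|z|\le1-\delta\}$, in both cases
$$
\tV\Big(\sup_{t\le T}|W(t)|\le1\Big)\ge ce^{-\lambda T},\qquad
\tV\Big(\sup_{t\le T}|W(t)|\le1-\delta\Big)\le C_\delta e^{-\lambda T}.
$$
Brownian scaling completes the proof. $\Box$

\section{Comparison inequalities}

In this section we prove Theorem \ref{thComp} and the stability of the small ball functions.
The main tool is the following inequality of Pr\'ekopa--Leindler type.

\begin{theorem}\label{thPL}
Let $\Gamma,\Gamma'$ be admissible with $\dist(\Gamma,\Gamma')\le\eta$. Let $\theta\in[0,1)$
and $s=(1-\theta)\us+\eta$, and let $p,q>0$ satisfy
\begin{equation}\label{pq}
\frac{\theta^2(1+\eta/\ls)^2}p+\frac{s^2}{\ls^2q}\le1 .
\end{equation}
Suppose that $F,H,J:\mathcal C\to[0,\infty)$ are Lipschitz, that $H$ is convex, and that
\begin{equation}\label{hyp}
J(\theta v+sw)\le pF(v)+qH(w)\quad\text{for all }v,w .
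\end{equation}
Then
$$
\tE_{\Gamma'}\big[e^{-J(W)}\big]\ge
\big(\tE_\Gamma\big[e^{-F(W)}\big]\big)^p\big(E\,e^{-H(B)}\big)^q .
$$
\end{theorem}

We use the maximum principle in doubled variables, as Borell (2003) did for Gaussian measures.
See also Barthe and Huet (2009) and, for fully nonlinear equations, Ishige, Liu and Salani
(2020). The additional point here is that the convexity of $H$ absorbs the difference between
two volatilities, neither of which is known in advance.

\begin{lemma}\label{lemMax}
Let $D$ be continuous on $[0,1]\times\R^k$ and $C^{1,2}$ for $t>0$, with $D(t,y)\le C(1+|y|)$
and $D(0,\cdot)\le0$. Suppose that at each point with $t>0$ there is a matrix $0\le M\le CI$
such that $\partial_tD\le\tr(M\nabla^2D)+C|\nabla D|$. Then $D\le0$.
\end{lemma}

{\bf Proof.} Let $\zeta>0$. If $D-\zeta e^{Kt}(1+|y|^2)$ is positive somewhere, it has a maximum
at a point with $t>0$. At that point the differential inequality gives
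$K(1+|y|^2)\le2kC+2C|y|$, which is false for large $K$. Let $\zeta\to0$. $\Box$

\medskip
{\bf Proof of Theorem \ref{thPL}.} First let $F,H,J$ be functions on $\R^d$ with the stated
properties. Put
$$
F_t(y)=-\log\tE_\Gamma[e^{-F(y+W(t))}],\qquad H_t(z)=-\log Ee^{-H(z+B(t))},
$$
and define $J_t$ like $F_t$, with $\Gamma'$ in place of $\Gamma$. These functions keep the
Lipschitz constants of their initial values, and they are $C^{1,2}$ for $t>0$ by (b). By
Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, $H_t$ is convex.

Write $\mathcal L_\sigma f=\frac12\{\tr(\sigma^2\nabla^2f)-|\sigma\nabla f|^2\}$. Then
$\partial_tH_t=\mathcal L_IH_t$. By (a), $\partial_tF_t$ is the minimum of
$\mathcal L_\sigma F_t$ over $\sigma\in\Gamma^{1/2}$ in the upper case, and the maximum in the
lower case. The same holds for $J_t$ with $\Gamma'$. Set
$$
D(t,y,z)=J_t(\theta y+sz)-pF_t(y)-qH_t(z).
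$$
At a given point $(t,y,z)$ there are $\sigma\in\Gamma^{1/2}$ and $\sigma'\in\Gamma'^{1/2}$ with
$$
\|\sigma-\sigma'\|\le\eta,\qquad \partial_tJ_t\le\mathcal L_{\sigma'}J_t,\qquad
\partial_tF_t\ge\mathcal L_\sigma F_t .
$$
In the upper case take a minimizer $\sigma$ for $F_t$ and then a nearby $\sigma'$. In the lower
case take a maximizer $\sigma'$ for $J_t$ and then a nearby $\sigma$.

The symmetric matrix $\tau=(\sigma'-\theta\sigma)/s$ has norm at most one. Convexity therefore
gives $\Delta H_t\ge\tr(\tau^2\nabla^2H_t)$. Let $M=\binom\sigma\tau\binom\sigma\tau^{T}$, a
$2d\times2d$ matrix. Since $\theta\sigma+s\tau=\sigma'$, we obtain
\begin{equation}\label{Deq}
2\partial_tD\le\tr(M\nabla^2D)+p|\sigma\nabla F_t|^2+q|\nabla H_t|^2-|\sigma'\xi|^2,
\end{equation}
where $\xi=(\nabla J_t)(\theta y+sz)$. Now $p\nabla F_t=\theta\xi-\nabla_yD$ and
$q\nabla H_t=s\xi-\nabla_zD$, and all the gradients are bounded. So the last three terms of
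(\ref{Deq}) add up to at most
$$
\frac{\theta^2}p|\sigma\xi|^2+\frac{s^2}q|\xi|^2-|\sigma'\xi|^2+C|\nabla D| .
$$
We have $|\xi|\le|\sigma'\xi|/\ls$ and $|\sigma\xi|\le(1+\eta/\ls)|\sigma'\xi|$. By (\ref{pq}),
the last display is at most $C|\nabla D|$. Lemma \ref{lemMax} gives $D\le0$.

Return to the path space, and let $\pi_m$ denote polygonal interpolation at the points $i/m$.
The restrictions of $F,H,J$ to polygonal paths are functions of $m$ increments, and they satisfy
(\ref{hyp}). Freeze the first $m-1$ increments and use the inequality $D(1/m,0,0)\le0$ in the
last one. This produces three non-negative Lipschitz functions of $m-1$ increments which again
satisfy (\ref{hyp}). The one obtained from $H$ is convex by Pr\'ekopa's theorem. After $m$ steps,
(a) yields the conclusion for $F\circ\pi_m$, $H\circ\pi_m$ and $J\circ\pi_m$. Let $m\to\infty$
and use (c). $\Box$

\medskip
{\bf Proof of Theorem \ref{thComp}.} We may assume $K\ne\emptyset$. Let $U_j=j\dist(\cdot,K)$.
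This function is convex and Lipschitz, and $e^{-U_j}\downarrow I_K$.

Apply Theorem \ref{thPL} with $\Gamma'=\Gamma$, $\eta=\theta=0$, $p=1$, $q=\kappa$, $F=0$,
$H=U_j(\us\,\cdot)$ and $J=\kappa U_j$. It gives
$E_Qe^{-\kappa U_j(W)}\ge P(\us B\in K)^\kappa$ for every $Q\in\mathscr Q_\Gamma$. Letting
$j\to\infty$ proves the lower bound.

For the upper bound, let $F,H\ge0$ be Lipschitz on $\R^d$, with $H$ convex and $H\le\kappa F$.
Define $F_t$ as above with the upper expectation, and now put
$H_t(z)=-\log Ee^{-H(z+\ls B(t))}$ and $D=H_t-\kappa F_t$. At a given point let $\sigma$ be a
minimizer for $F_t$. Convexity gives $\ls^2\Delta H_t\le\tr(\sigma^2\nabla^2H_t)$, so
$$
2\partial_tD\le\tr(\sigma^2\nabla^2D)+\kappa\us^2|\nabla F_t|^2-\ls^2|\nabla H_t|^2
\le\tr(\sigma^2\nabla^2D)+C|\nabla D|.
$$
The last step uses $\nabla H_t=\kappa\nabla F_t+\nabla D$ and $\kappa\us^2=\kappa^2\ls^2$. Hence
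$H_t\le\kappa F_t$. The induction over increments in the preceding proof now gives
$$
\widetilde\Capc_\Gamma(W\in K)\le\widetilde{\mathbb E}_\Gamma\big[e^{-U_j(W)/\kappa}\big]
\le\big(Ee^{-U_j(\ls B)}\big)^{1/\kappa}.
$$
Let $j\to\infty$. $\Box$

\begin{lemma}\label{lemStab}
Let $N$ be regular and $\delta>0$. There are $\delta',\eta,\e_0>0$ such that
$$
\Phi_{\Gamma'}((1+\delta)\e)\le(1-\delta')\Phi_\Gamma(\e)
$$
for all $\e\le\e_0$ and all admissible $\Gamma,\Gamma'$ with $\dist(\Gamma,\Gamma')\le\eta$.
\end{lemma}

{\bf Proof.} By iterating (\ref{regular}) and using (\ref{sandwich}), we find $L$ and $\e_0$ such
that $\phi(L\e)\le\Phi_\Gamma(\e)/(24\kappa)$ for all $\e\le\e_0$ and all admissible $\Gamma$. Put
$$
t=\frac12\wedge\frac\delta{2\us L},\quad \theta=1-t,\quad \eta=\frac{t\ls}4,\quad
p=1-\frac{3t}4,\quad q=6\kappa t .
$$
Then $s\le2t\us$ and $\theta(1+\eta/\ls)\le p$, so (\ref{pq}) holds. Also
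$\e':=\theta\e+sL\e<(1+\delta)\e$. The functions
$$
F=j(N-\e)^+,\qquad H=j(N-L\e)^+,\qquad J=\Big(\frac p\theta\wedge\frac qs\Big)j(N-\e')^+
$$
satisfy (\ref{hyp}). Apply Theorem \ref{thPL} and let $j\to\infty$. This gives
$$
\Phi_{\Gamma'}((1+\delta)\e)\le p\,\Phi_\Gamma(\e)+q\,\phi(L\e)\le(1-t/2)\Phi_\Gamma(\e).
\qquad\Box
$$

\section{Small deviations}

Let $\Gamma_r$ be the closure of $\{\int_{|z|\le r}zz^Td\mu:\mu\in\Theta\}$. By (\ref{basic}),
$\dist(\Gamma_r,\Gamma)\to0$ as $r\to\infty$. For large $r$, both sets are admissible when $\ls$
is replaced by $\ls/2$, and we apply the results of Sections 2 and 4 with that bound. Write
$D_{n,r}=\{\max_{i\le n}|X_i|\le r\}$. Theorem \ref{thDev} will follow from two lemmas.

\begin{lemma}\label{lemMod}
If $\e$ is small and $r=\e^4\sqrt n\ge1$, then
$\Capc\big(D_{n,r},\ \omega_{\e^8}(W_n)>\e^{3/2}\big)\le e^{-c\e^{-5/2}}$.
\end{lemma}

{\bf Proof.} For a unit vector $u$ and $\mu\in\Theta$, the bound $e^y\le1+y+y^2$ on $[-1,1]$
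gives $\int_{|z|\le r}e^{u\cdot z/r}d\mu\le1+C/r^2$. So for each $k$ and each $P\in\mathscr P$,
$$
\exp\{u\cdot(S_{k+i}-S_k)/r-Ci/r^2\}\,I\{\max_{k<l\le k+i}|X_l|\le r\},\qquad i\ge0,
$$
is a supermartingale. Divide $\{1,\ldots,n\}$ into at most $3\e^{-8}$ blocks of
$\lfloor r^2\rfloor$ steps, the last one possibly shorter. By the maximal inequality, the upper
capacity that $D_{n,r}$ occurs and some block contains a displacement larger than $yr$ from its
starting point is at most $C\e^{-8}e^{-cy}$. If there is no such displacement, then
$\omega_{\e^8}(W_n)\le8y\e^4$. Take $y=\e^{-5/2}/8$. $\Box$

\medskip
The next lemma is Peng's (2008) proof of the central limit theorem, carried out with relative
errors.

\begin{lemma}\label{lemRel}
Suppose that $r\ge1$ and that $\beta=\beta(r)$ is small enough. Let $0=n_0<\cdots<n_M=n$ with
$n_j-n_{j-1}\le r^2$, and put
$$
Z_j=(S_{n_j}-S_{n_{j-1}})/r,\qquad \widetilde Z_j=W(n_j/r^2)-W(n_{j-1}/r^2).
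$$
If $F:(\R^d)^M\to[0,\infty)$ is $1$-Lipschitz in each argument, then
$$
\Big|\log\bE\big[e^{-F(Z_1,\ldots,Z_M)}I_{D_{n,r}}\big]
-\log\tE_{\Gamma_r}\big[e^{-F(\widetilde Z_1,\ldots,\widetilde Z_M)}\big]\Big|
\le CM\beta^{\alpha/5},
$$
where $\alpha$ is the exponent in (b).
\end{lemma}

{\bf Proof.} By (\ref{beta}), $r$ is large. Let $\mathbf G_r$ be the generator associated with
$\Gamma_r$.

Suppose first that $M=1$, and put $u(t,z)=\tE_{\Gamma_r}[e^{-F(z+W(t))}]$. Since $F$ is
$1$-Lipschitz and $W$ has Gaussian tails,
\begin{equation}\label{logu}
|\log u(t,z)+F(z)|\le C\sqrt t,\qquad 0\le t\le3 .
\end{equation}
So the values of $u$ on a cylinder $[0,3]\times\{|z'-z|\le3\}$ are comparable to one another. Let
$\tau=\beta^{2\alpha/5}$. By (b) and parabolic scaling, the $C^{1+\alpha/2,\,2+\alpha}$ norm of $u$
on $[\tau,2]\times\{|z'-z|\le1\}$ is at most $C\tau^{-2}u(t,z)$, for any $t\in[\tau,2]$.

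For $\mu\in\Theta$, the zero mean and H\"older's inequality give
$$
\mu(|y|>r)\le\frac\beta{r^2},\qquad
\Big|\int_{|y|\le r}\frac yr\,d\mu\Big|\le\frac\beta{r^2},\qquad
\int_{|y|\le r}\Big|\frac yr\Big|^{2+\alpha}d\mu\le\frac{C\beta^\alpha}{r^2}.
$$
Also $r^{-\alpha}\le C\beta^\alpha$. Write $a_\mu=\int_{|y|\le r}yy^Td\mu$ and
$\rho=\tau^{-2}\beta^\alpha=\beta^{\alpha/5}$. For $\tau\le t\le2-r^{-2}$, Taylor's formula at
$(t,z)$ yields
\begin{align*}
\int_{|y|\le r}u(t,z+y/r)\,\mu(dy)&=u+\tfrac12r^{-2}\tr(a_\mu\nabla^2u)+O(\rho r^{-2}u),\\
u(t+r^{-2},z)&=u+r^{-2}\mathbf G_r(\nabla^2u)+O(\rho r^{-2}u).
\end{align*}
In the upper case, the integral is therefore at most $e^{C\rho/r^2}u(t+r^{-2},z)$ for all $\mu$,
and at least $e^{-C\rho/r^2}u(t+r^{-2},z)$ for some $\mu$. In the lower case the words ``all'' and
``some'' are interchanged. The particular $\mu$ can be chosen as a Borel function of
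$\nabla^2u(t,z)$, from a finite subset of $\Theta$ whose matrices $a_\mu$ form a sufficiently fine
net of $\Gamma_r$. These choices define an element of $\mathscr P$.

Iterating over the $n\le r^2$ steps gives
$$
\bE[u(\tau,Z_1)I_{D_{n,r}}]=e^{O(\rho)}u(\tau+n/r^2,0)
=e^{O(\rho)}\,\tE_{\Gamma_r}[u(\tau,\widetilde Z_1)].
$$
By (\ref{logu}), $u(\tau,\cdot)=e^{-F+O(\rho)}$. This proves the case $M=1$.

In general, put $F_M=F$ and
$F_{j-1}(z_1,\ldots,z_{j-1})=-\log\tE_{\Gamma_r}[e^{-F_j(z_1,\ldots,z_{j-1},\widetilde Z_j)}]$.
Each $F_j$ is non-negative and $1$-Lipschitz in each argument. Apply the preceding argument to the
$j$-th block, conditionally on $\mathcal F_{n_{j-1}}$, for $j=M,\ldots,1$. The choices of $\mu$ are
Borel in the frozen variables as well. Each block contributes a factor $e^{O(\rho)}$, and
$e^{-F_0}$ is the required $G$-expectation by (a). $\Box$

\medskip
{\bf Proof of Theorem \ref{thDev}.} Let $b=40/\alpha$. Use the $M\le3\e^{-8}$ blocks of Lemma
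\ref{lemMod}, and let $\pi$ be polygonal interpolation at the points $n_j/n$. Put $\zeta=\e^{3/2}$
and $F_y=\e^{-4}(N-y)^+$.

Changing one $Z_j$ by $z$ changes $\pi W_n$ by at most $\e^4|z|$ in the uniform norm. So
$F_y(\pi W_n)$ is $1$-Lipschitz in each $Z_j$. Since $M\beta(r)^{\alpha/5}\le3$, Lemma \ref{lemRel}
and Brownian scaling show that
\begin{equation}\label{ratio}
C^{-1}\le\frac{\bE[e^{-F_y(\pi W_n)}I_{D_{n,r}}]}{\tE_{\Gamma_r}[e^{-F_y(\pi W)}]}\le C .
\end{equation}
If $\omega_{\e^8}(w)\le\zeta$, then $\|w-\pi w\|\le\zeta$, and hence
$$
I\{N(w)\le y-\zeta\}\le e^{-F_y(\pi w)}\le I\{N(w)\le y+2\zeta\}+e^{-\e^{-5/2}}.
$$
By Lemma \ref{lemMod} and (c), the other paths have upper capacity at most $e^{-c\e^{-5/2}}$, both
for $W_n$ on $D_{n,r}$ and for $W$. These errors are negligible, because (\ref{poly}) and
(\ref{sandwich}) give $\tV_{\Gamma_r}(N(W)\le\e/2)\ge e^{-C\e^{-2}}$. Taking $y=\e+\zeta$ and
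$y=\e-2\zeta$ in (\ref{ratio}), we get
\begin{equation}\label{twoside}
\Phi_{\Gamma_r}(\e+3\zeta)-C\le-\log\bV\big(N(W_n)\le\e,\ D_{n,r}\big)
\le\Phi_{\Gamma_r}(\e-3\zeta)+C .
\end{equation}
By (\ref{beta}), $r\ge c\e^{-b}$, so $\dist(\Gamma_r,\Gamma)\to0$ as $\e\to0$. Lemma \ref{lemStab},
applied with $\delta/2$, gives for small $\e$
$$
\Phi((1+\delta)\e)\le(1-\delta')\Phi_{\Gamma_r}(\e+3\zeta),\qquad
\Phi_{\Gamma_r}(\e-3\zeta)\le(1-\delta')\Phi((1-\delta)\e).
$$
All these quantities tend to infinity uniformly as $\e\to0$, by (\ref{sandwich}). So the factor
$1-\delta'$ absorbs the constant in (\ref{twoside}). $\Box$

\section{Large summands}

Under (\ref{moment}) there may be infinitely many $n$ for which $W_n$ has increments $X_i/\sqrt n$
much larger than $a_n$. The following theorem deals with them.

\begin{theorem}\label{thJump}
Let $N$ be regular and $q\ge1$. For all small $\e$ and all $n\ge1/\e$, the event
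$$
E=\big\{N(W_k)\le\e\text{ for some }k\in[n,(1+\e)n]\big\}\cap
\big\{\max_{i\le2n}|X_i|\le\e^{-q}\sqrt n\big\}
$$
satisfies $\Capc(E)\le\e^q$ and, for every $r>0$,
$$
\Capc\Big(E,\ \max_{i\le2n}|X_i|>r\Big)\le2n\,\Capc(|X_1|>r)\,\e^q .
$$
\end{theorem}

We first show that $N$ controls many orthonormal functionals with only a polynomial loss. This is
a crude form of the relation between small balls and finite-dimensional approximation studied by
Li and Linde (1999). For an $\R^d$-valued measure $\nu$ on $[0,1]$, let $|\nu|$ be its total
variation and let $g_\nu(t)=\nu([t,1])$. Thus $\int w\cdot d\nu=\int_0^1g_\nu\cdot w'\,dt$ for
absolutely continuous $w\in\mathcal C$.

\begin{lemma}\label{lemFun}
Let $N\le\|\cdot\|$ be regular. There is $A>0$ such that, for every large $m$, there are measures
$\nu_1,\ldots,\nu_m$ for which $g_{\nu_1},\ldots,g_{\nu_m}$ are orthonormal in
$L^2=L^2([0,1];\R^d)$, $\sum_j|\nu_j|\le m^A$, and the map $Lw=(\int w\cdot d\nu_j)_{j\le m}$
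satisfies $|Lw|\le m^AN(w)$.
\end{lemma}

{\bf Proof.} By the Hahn--Banach theorem, $N(w)=\sup_{\nu\in T}|\int w\cdot d\nu|$ for a set $T$ of
measures with $|\nu|\le1$. Put $k=2m$ and $\rho=k^{-8/\alpha_0}$. We claim that, for large $m$, no
subspace $\mathcal H\subset L^2$ of dimension at most $k$ is within distance $\rho$ of every
$g_\nu$, $\nu\in T$.

Suppose that such an $\mathcal H$ exists. Let $l=\lceil1/\rho\rceil$, and let $\mathcal H'$ be
spanned by $\mathcal H$ and the step functions on the grid $\{i/l\}$. Decompose the white noise
$dB$ along $\mathcal H$, $\mathcal H'\ominus\mathcal H$ and $(\mathcal H')^\perp$. This writes
$B=B_1+B_2+B_3$ with independent terms. We have $N(B_1)\le|\zeta_1|$ and $N(B_2)\le\rho|\zeta_2|$,
where $\zeta_1,\zeta_2$ are standard normal vectors of dimensions at most $k$ and $ld$. Moreover
$B_3=E[B-\pi_lB\mid B_3]$, so $EN(B_3)\le E\|B-\pi_lB\|\le Cl^{-1/3}$. Thus
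$EN(B_2+B_3)\le C\rho^{1/3}$. With $y=\rho^{1/4}$ we obtain
$$
P(N(B)\le y)\ge\tfrac12P(|\zeta_1|\le y/2)\ge\tfrac12(cy/\sqrt k)^k .
$$
Hence $\phi(y)\le Ck\log k$. But (\ref{poly}) gives $\phi(y)\ge k^2$. The claim follows.

We can therefore choose $\mu_1,\ldots,\mu_{2m}\in T$ so that each $g_{\mu_i}$ is at distance more
than $\rho$ from the span of its predecessors. Their Gram matrix has determinant at least
$\rho^{4m}$ and trace at most $2m$. If $\lambda_1\ge\cdots\ge\lambda_{2m}$ are its eigenvalues, then
$\rho^{4m}\le(2m)^m\lambda_m^m$, so $\lambda_m\ge\rho^4/(2m)$. Let $u^1,\ldots,u^m$ be orthonormal
eigenvectors for $\lambda_1,\ldots,\lambda_m$, and put $\nu_j=\lambda_j^{-1/2}\sum_iu^j_i\mu_i$.
The $g_{\nu_j}$ are orthonormal, $|\nu_j|\le2m\rho^{-2}$ and
$|\int w\cdot d\nu_j|\le2m\rho^{-2}N(w)$. Take $A=16/\alpha_0+3$. $\Box$

\medskip
{\bf Proof of Theorem \ref{thJump}.} We shall prove that $P(E)\le\e^q$ for every law $P$ whose
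conditional distributions $\mu_i$ belong to $\Theta$, except possibly at one deterministic index
$i_0$. This gives the first assertion. For the second, take $P\in\mathscr P$ and define $P^i$ by
replacing $\mu_i$ with $\mu_i(\,\cdot\mid|z|>r)$ wherever the latter is defined. Then
$P(E,|X_i|>r)\le\Capc(|X_1|>r)P^i(E)$, and we sum over $i\le2n$.

Suppose, then, that $P(E)>\e^q$. Let $Q=P(\,\cdot\mid E)$ and $\ell=\log(1/\e)$. We derive a
contradiction for small $\e$. All estimates below are uniform in $n$, $P$ and $i_0$.

{\em Step 1: linear functionals.} Apply Lemma \ref{lemFun} with $m=\lfloor\e^{-1/(4A)}\rfloor$. Let
$g(t)$ be the $m\times d$ matrix with rows $g_{\nu_j}(t)$, and put $g=0$ on $(1,\infty)$. Matrices
are measured in the Hilbert--Schmidt norm. Both $\sup|g|$ and the total variation of $g$ are at
most $m^A\le\e^{-1/4}$. For $n\le k\le2n$ and $y=(y_i)_{i\le2n}$, define
$$
v_k(t)=k\int_t^{t+1/k}g(s)\,ds,\qquad v_{k,i}=k^{-1/2}v_k\Big(\frac{i-1}k\Big),\qquad
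L_ky=\sum_{i\le k}v_{k,i}y_i .
$$
Then $L_kX=LW_k$. We have
\begin{equation}\label{v}
|v_{k,i}|\le\e^{1/4},\qquad \sum_{i\le k}|v_{k,i}^Tu|^2\le|u|^2\quad(u\in\R^m),\qquad
\frac m2\le\sum_{i\le k}|v_{k,i}|^2\le m .
\end{equation}
The upper bounds on the two sums follow from orthonormality and Jensen's inequality. The lower bound
holds because the squared $L^2$ distance from $g$ to its averages over the grid intervals is at most
$m^{2A}/k\le\e^{1/2}$.

{\em Step 2: decomposition of the summands under $Q$.} Let $f_i$ be the density, with respect to
$\mu_i$, of the conditional law of $X_i$ under $Q$. Put $h_i=\int(\sqrt{f_i}-1)^2d\mu_i$. Since
$h_i\le\int f_i\log f_i\,d\mu_i$, the chain rule for relative entropy gives
\begin{equation}\label{entropy}
E_Q\sum_{i\le2n}h_i\le\log\frac1{P(E)}\le q\ell .
\end{equation}
Let $\bar f_i=f_iI\{f_i\le2\}$. Pointwise comparison with $(\sqrt{f_i}-1)^2$ shows that
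\begin{equation}\label{hell}
\int_{f_i>2}f_i\,d\mu_i\le12h_i,\qquad \int(\bar f_i-1)^2d\mu_i\le6h_i .
\end{equation}
Let $R\ge1$ be a large constant, to be fixed in Step 3, and put
$\eta=\sup_{\mu\in\Theta}\int_{|z|>R}|z|^2d\mu$. For $i\ne i_0$, let $U_i$ and $U_i'$ be obtained from
$$
X_iI\{f_i(X_i)\le2,\ |X_i|\le R\}\qquad\text{and}\qquad X_iI\{f_i(X_i)\le2,\ |X_i|>R\}
$$
by subtracting their $Q$-conditional means given $\mathcal F_{i-1}$. Put
$\Delta_i=\int z\bar f_i\,d\mu_i$ and $Y_i=X_iI\{f_i(X_i)>2\}$. For $i=i_0$ put $U_i=U_i'=\Delta_i=0$ and
$Y_i=X_i$. Then
$$
X_i=U_i+U_i'+\Delta_i+Y_i .
$$
Since $\bar f_i\le2$, the conditional covariances of $U_i$ and $U_i'$ under $Q$ are at most $2\us^2I$ and
$2\eta I$. Also $|U_i|\le2R$. For $i\ne i_0$ and a unit vector $u$, (\ref{basic}) and (\ref{hell}) give
\begin{equation}\label{lowvar}
E_Q[(u\cdot U_i)^2\mid\mathcal F_{i-1}]\ge\ls^2-\eta-R^2\sqrt{6h_i}-\big(\eta+R\sqrt{6h_i}\big)^2
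\ge\tfrac12\ls^2-C_Rh_i ,
\end{equation}
provided that $\eta$ is small.

{\em Step 3: the main term is large.} Let $\xi=L_nU$. By (\ref{v}), (\ref{entropy}) and (\ref{lowvar}),
$$
E_Q|\xi|^2\ge\tfrac14\ls^2m-(C_Rq\ell+\ls^2)\e^{1/2}\ge\tfrac15\ls^2m
$$
for small $\e$. The martingale increments of $\xi$ are bounded by $2R\e^{1/4}\le1$, and the sum of their
conditional second moments is at most $2\us^2m$. Burkholder's inequality in Hilbert space gives
$E_Q|\xi|^4\le C(\us^4m^2+1)$, with an absolute constant $C$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
Q(|\xi|\ge c_1\sqrt m)\ge c_2 ,
\end{equation}
where $c_1,c_2>0$ depend only on $\ls$ and $\us$, and not on $R$. Since $E_Q|L_nU'|^2\le2\eta m$, we can now
fix $R$ so large that
\begin{equation}\label{Uprime}
Q(|L_nU'|>c_1\sqrt m/4)\le c_2/4 .
\end{equation}

{\em Step 4: the other terms.} Each of the following statements holds with $Q$-probability tending to one
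as $\e\to0$, simultaneously for all $k\in[n,(1+\e)n]$.

(i) $|L_k\Delta|\le\ell$. For $i\ne i_0$ we have $\Delta_i=\int z(\bar f_i-1)d\mu_i$, so
$|\Delta_i|^2\le6\us^2h_i$. By (\ref{v}), $|L_k\Delta|^2\le\sum_i|\Delta_i|^2$. Now use (\ref{entropy}) and
Markov's inequality.

(ii) At most $\ell^2$ of the $Y_i$ are non-zero. Indeed, their expected number is at most $12q\ell+1$, by
(\ref{entropy}) and (\ref{hell}).

(iii) $|(L_k-L_n)(U+U')|\le1$. Let $\widehat S(\cdot)$ interpolate the partial sums of $U+U'$, and let
$w_k(t)=\widehat S(kt)/\sqrt k$. For fixed $t$, the differences $\widehat S(kt)-\widehat S(nt)$ involve at most
$3\e n$ consecutive terms. Doob's inequality therefore gives $E_Q\max_k|w_k(t)-w_n(t)|\le C\sqrt\e$.
Integrating in $t$ against the variations of the $\nu_j$, we obtain
$E_Q\max_k|(L_k-L_n)(U+U')|\le C\e^{1/4}$.

On $E$ there is a $k\in[n,(1+\e)n]$ with $|L_kX|\le m^A\e\le1$. For this $k$,
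$$
\xi+L_kY=L_kX-L_k\Delta-L_nU'-(L_k-L_n)(U+U').
$$
So, apart from the exceptional events in (\ref{Uprime}) and (i)--(iii),
\begin{equation}\label{close}
|\xi+L_kY|\le c_1\sqrt m/4+\ell+2 .
\end{equation}

{\em Step 5: a few summands cannot cancel $\xi$.} For each $k$, the curve $t\mapsto v_k(t)$ has length at most
$m^A$. Moreover $|v_k(t)-v_{k'}(t)|\le2m^A|k-k'|/n$. Consequently the set
$$
\{v_k(t)z:\ n\le k\le2n,\ 0\le t\le1,\ |z|\le\e^{-q}\}\subset\R^m
$$
has an $\e$-net of at most $\e^{-C}$ points, where $C$ depends only on $q$ and $d$. Let $\mathcal Y$ be the set of
sums of at most $\ell^2$ points of the net. It is deterministic and has at most $e^{C\ell^3}$ elements. On $E$,
statement (ii) implies that $-L_kY$ is within distance $\ell^2\e\le1$ of $\mathcal Y$.

Since $m$ grows like a power of $1/\e$, it follows from (\ref{PZ})--(\ref{close}) that, with $Q$-probability at
least $c_2/2$,
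$$
|\xi|\ge c_1\sqrt m\qquad\text{and}\qquad|\xi-y|\le c_1\sqrt m/2\ \text{ for some }y\in\mathcal Y .
$$
In that case $|y|\ge c_1\sqrt m/2$ and the angle between $\xi$ and $y$ is at most $\pi/6$. Hence
$\xi\cdot y/|y|\ge c_1\sqrt m/2$. For a fixed unit vector $u$, Azuma's inequality and (\ref{v}) give
$$
Q(u\cdot\xi\ge c_1\sqrt m/2)\le\exp\{-c_1^2m/(32R^2)\}.
$$
Therefore $c_2/2\le\exp\{C\ell^3-c_1^2m/(32R^2)\}$, which is false for small $\e$. $\Box$

\end{document}
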